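\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}^{N}}
\def\G{\mathbb{G}}
\def\Sph{\mathbb{S}^{N-1}}

\begin{document}

\title[Sharp Stein-Weiss-Adams inequalities]
{Sharp Stein-Weiss-Adams inequalities on Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz potential, Stein-Weiss inequality, global Morrey space,
distance weight, best constant, homogeneous Lie group.}
\subjclass[2020]{22E30, 43A80, 42B35, 26D10.}

\begin{abstract}
We find all exponents for which the Stein-Weiss inequality holds between
global Morrey spaces $M^\lambda_p$ and $M^\mu_q$, $1<p<\infty$,
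$0<q<\infty$, on a homogeneous group. The weights are powers of the distance
to a point or, more generally, to a regular set of positive codimension.
For the usual power weights on $\R$ we also compute the best constant, and
show that it is attained, whenever $q\le p$ and $0<\mu\le\lambda$. This
rests on writing the weighted Riesz potential as a positive average of
dilations and orthogonal maps. Hardy-Sobolev and Rellich inequalities on
stratified groups follow, as do the best constants in the fractional Hardy
and Rellich inequalities on Euclidean Morrey spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of the fractional integral
\[
I_\gamma u(x)=\int_{\R}|x-y|^{\gamma-N}u(y)\,dy,\qquad 0<\gamma<N,
\]
on Lebesgue spaces goes back to Hardy and Littlewood \cite{HL} for $N=1$ and
to Sobolev \cite{Sob} for general $N$. Power weights were added by Stein and
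Weiss:

\begin{thm}[\cite{SW}]\label{T:SW}
Let $1<p\le q<\infty$, $\alpha<\frac N{p'}$, $\beta<\frac Nq$,
$\alpha+\beta\ge0$ and $\frac1q=\frac1p-\frac{\gamma-\alpha-\beta}N$. Then
\[
\||x|^{-\beta}I_\gamma u\|_{L^q(\R)}\le C\||x|^\alpha u\|_{L^p(\R)}.
\]
\end{thm}

For global Morrey spaces, Adams \cite{A} proved that $I_\gamma$ maps
$M^\lambda_p(\R)$ into $M^\lambda_q(\R)$ when $1<p<q<\infty$ and
$\frac1q=\frac1p-\frac\gamma{N-\lambda}$, and Olsen \cite{O} showed that this
$q$ is optimal. Weighted versions were obtained in \cite{IKS}. The case of
one power weight was settled by Nakamura, Sawano and Tanaka:

\begin{thm}[{\cite[Section 4]{NST}}]\label{T:NST}
Let $0<\lambda<N$, $1<p<q<\infty$, $\frac1q=\frac1p-\frac\gamma{N-\lambda}$
and $\alpha>-N$. The inequality
\[
\||x|^{\alpha}I_\gamma u\|_{M^\lambda_q(\R)}
\le C\||x|^\alpha u\|_{M^\lambda_p(\R)}
\]
holds if and only if
$-\frac{N-\lambda}q<\alpha<\frac N{p'}+\frac\lambda p$.
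\end{thm}

For two power weights, Kassymov, Ragusa, Ruzhansky and Suragan gave the
following sufficient conditions on a homogeneous group $\G$ of homogeneous
dimension $Q$.

\begin{thm}[{\cite[Theorem 4.1]{KRRS}}]\label{T:KRRS}
Let $0<\gamma<Q$, $0\le\alpha+\beta\le\gamma$, $p>1$,
$0<\lambda<Q-(\gamma-\alpha-\beta)p$,
$\frac1q=\frac1p-\frac{\gamma-\alpha-\beta}{Q-\lambda}$,
$\alpha<\frac Q{p'}$ and $\beta<\frac{Q-\lambda}q$. Then
\begin{equation}\label{E:KRRS}
\||x|^{-\beta}I_\gamma u\|_{M^\lambda_q(\G)}
\le C\||x|^\alpha u\|_{M^\lambda_p(\G)}.
\end{equation}
\end{thm}

Related Stein-Weiss inequalities are known in the Spanne range \cite{Ho}, for
bilinear operators \cite{HY}, for variable exponents on bounded domains
\cite{CGS} and on the half-line \cite{MMR}. Sharp ranges of power weights for
local Morrey spaces are given in \cite{DR}. Powers of the distance to a closed
set were treated on Lebesgue spaces in \cite{DILTV}. Morrey spaces with the
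weight $\operatorname{dist}(x,E)^{d+1-N}$, where $E$ is an Ahlfors
$d$-regular set, were recently studied in \cite{KSYYY}.

On Lebesgue spaces, the best constant in Theorem \ref{T:SW} for $p=q$ is due
to Herbst \cite{Her}, S.~Samko \cite{SS} and Beckner \cite{Be}. Operators
commuting with dilations and rotations were studied by N.~Samko \cite{NS} on
local Morrey spaces and, in dimension one, on global ones. For global Morrey
spaces with $N\ge2$ one must also control balls that are not centred at the
origin, and we know of no earlier computation of the best constant there.

This paper has two aims: to decide exactly when an inequality of the form
\eqref{E:KRRS} holds, allowing a second Morrey parameter and a general
singular set, and to find its best constant in a range that includes the Hardy
and Rellich cases. We obtain the following:
\begin{itemize}
\item necessary and sufficient conditions for the Stein-Weiss-Adams inequality
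from $M^\lambda_p(\G)$ to $M^\mu_q(\G)$, with powers of the distance to a
$d$-regular set as weights, for all $1<p<\infty$, $0<q<\infty$ and
$0\le\lambda,\mu,d<Q$ (Theorem \ref{T:main});
\item in particular, the exact range of \eqref{E:KRRS}: the restriction
$\alpha+\beta\le\gamma$ can be dropped, and $\alpha<\frac Q{p'}$ is replaced
by $\alpha<\frac Q{p'}+\frac\lambda p$ (Remark \ref{R:point});
\item the best constant and an extremal function for power weights on $\R$,
for all $q\le p$ and $0<\mu\le\lambda$ (Theorem \ref{T:best});
\item Hardy-Sobolev and Rellich inequalities with distance weights on
stratified groups, and sharp fractional Hardy and Rellich inequalities on
$M^\lambda_p(\R)$ (Section \ref{S:cons}).
\end{itemize}
Theorem \ref{T:main} contains Theorems \ref{T:SW}--\ref{T:KRRS}. We do not
determine the best constant when $q>p$ or $\mu>\lambda$.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed data,
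and $A\approx B$ if $A\lesssim B\lesssim A$.

\subsection{Homogeneous groups}
We follow \cite{FS,FR}. Let $\G$ be a homogeneous group with identity $e$,
homogeneous dimension $Q$, Haar measure $dx$ and a homogeneous quasi-norm
$|\cdot|$. The balls $B(x,r)=\{y:|x^{-1}y|<r\}$ have measure $cr^Q$, and
\[
I_\gamma u(x)=\int_\G|y^{-1}x|^{\gamma-Q}u(y)\,dy,\qquad0<\gamma<Q.
\]
As usual, the dilation weights are normalised to be at least $1$. All
homogeneous quasi-norms are equivalent, and one of them satisfies the triangle
inequality \cite[Theorem 3.1.39]{FR}. Changing the quasi-norm affects only
constants in our statements on groups, so we assume that $|y^{-1}x|$ is a
metric.

\subsection{Morrey spaces}
For $0<p<\infty$ and $0\le\lambda<Q$, the global Morrey space
$M^\lambda_p=M^\lambda_p(\G)$ is defined by the finiteness of
\[
\|f\|_{M^\lambda_p}=\sup_{x\in\G,\,r>0}
\Big(r^{-\lambda}\int_{B(x,r)}|f|^p\,dy\Big)^{1/p}.
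\]
Thus $M^0_p=L^p$. Throughout the paper the source space is $M^\lambda_p$, the
target space is $M^\mu_q$, and
\begin{equation}\label{E:ab}
a=\frac{Q-\lambda}p,\qquad b=\frac{Q-\mu}q.
\end{equation}
We have $\|\chi_{B(x,r)}\|_{M^\lambda_p}\approx r^a$, and H\"older's
inequality gives
\begin{equation}\label{E:avg}
\Big(r^{-Q}\int_{B(x,r)}|f|^s\,dy\Big)^{1/s}\lesssim
r^{-a}\|f\|_{M^\lambda_p},\qquad 0<s\le p.
\end{equation}
For functions $f_k$ supported on disjoint sets,
\begin{equation}\label{E:disj}
\Big\|\sum_kf_k\Big\|_{M^\lambda_p}^p\le\sum_k\|f_k\|_{M^\lambda_p}^p.
\end{equation}

\subsection{Regular sets}
For a non-empty closed set $E\subset\G$ put
$\delta(x)=\inf_{z\in E}|z^{-1}x|$. The infimum is attained.

\begin{defn}
Let $0\le d<Q$. We call $E$ \emph{$d$-regular} if
\begin{equation}\label{E:reg}
|\{x\in B(z,r):\delta(x)<t\}|\approx r^dt^{Q-d}
\qquad\text{for all }z\in E,\ 0<t\le r.
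\end{equation}
\end{defn}

Such a set has measure zero. Every finite set is $0$-regular, and $E=\{e\}$
gives $\delta(x)=|x|$. A $d$-dimensional subspace of $\R$ is $d$-regular. So
is, by the usual covering argument, any closed set carrying a measure that
gives mass $\approx r^d$ to $B(z,r)$ for all $z\in E$ and $r>0$.

From now on $E$ is $d$-regular. A ball $B(x,r)$ is called \emph{near} if
$\delta(x)\le2r$, and \emph{remote} if $\delta(x)\ge2r$. On a remote ball,
\begin{equation}\label{E:remote}
r\le\tfrac12\delta(x)\le\delta(y)\le\tfrac32\delta(x),\qquad y\in B(x,r).
\end{equation}

\section{Distance weights on global Morrey spaces}

This section collects the estimates needed in Section \ref{S:main}. Let $M_0$
be the centred Hardy-Littlewood maximal operator. The next result is classical
for $\lambda=0$. For $\lambda>0$ it is due to Chiarenza and Frasca \cite{CF}
on $\R$; see \cite[Theorem 3.1]{KRRS} for homogeneous groups.

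\begin{thm}[Boundedness of the maximal operator]\label{T:max}
If $1<p<\infty$ and $0\le\lambda<Q$, then $M_0$ is bounded on
$M^\lambda_p(\G)$.
\end{thm}

The first lemma is of a standard kind. For $E=\{e\}$, part (i) is the
reduction to balls away from the origin used in \cite[Proposition 2.1]{DR}.
For part (ii) compare \cite{DILTV,KSYYY}.

\begin{lem}\label{L:dist}
\textup{(i)} Let $\nu>d$ and $F\ge0$. If
$\int_{B(x,\delta(x)/2)}F\lesssim\delta(x)^\nu$ for all $x\notin E$, then
$\int_{B(x,r)}F\lesssim r^\nu$ for every near ball.

\textup{(ii)} If $-\infty<\tau<Q-d$, then
$\int_{B(x,r)}\delta^{-\tau}\lesssim r^{Q-\tau}$ for every near ball.
Moreover, $\delta^{-a}\in M^\lambda_p$ if $\lambda>d$, and
$\delta^{-b}\in M^\mu_q$ if $\mu>d$.

\textup{(iii)} There is $\eta\in(0,1)$ such that the layers
$\Lambda_t=\{x:\eta t\le\delta(x)<t\}$ satisfy
\begin{equation}\label{E:layer}
|\Lambda_t\cap B(z,r)|\approx r^dt^{Q-d},\qquad z\in E,\ 0<t\le r.
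\end{equation}
\end{lem}

\begin{proof}
(i) A near ball $B(x,r)$ lies in $B(z,3r)$ for some $z\in E$. For
$t=3r2^{-j}$, $j\ge0$, choose a maximal $t/4$-separated subset $\{y_i\}$ of
$\{y\in B(z,3r):t/2\le\delta(y)<t\}$. The balls $B(y_i,\delta(y_i)/2)$ cover
this set. The balls $B(y_i,t/8)$ are disjoint and lie in
$B(z,6r)\cap\{\delta<2t\}$, so by \eqref{E:reg} there are $\lesssim(r/t)^d$ of
them. Since $|E|=0$ and $\nu>d$,
\[
\int_{B(x,r)}F\lesssim\sum_t(r/t)^dt^\nu\lesssim r^\nu.
\]

(ii) Apply (i) with $F=\delta^{-\tau}$ and $\nu=Q-\tau$. For the last
assertion take $\tau=Q-\lambda$ or $\tau=Q-\mu$, and use \eqref{E:remote} on
remote balls.

(iii) By \eqref{E:reg}, the set $B(z,r)\cap\{\delta<\eta t\}$ has at most
$C\eta^{Q-d}$ times the measure of $B(z,r)\cap\{\delta<t\}$. Take $\eta$
small.
\end{proof}

The next lemma identifies a function that will control the weighted potential.

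\begin{lem}\label{L:mult}
Let $0<p,q<\infty$ and $0\le\lambda,\mu<Q$. Suppose that either $\mu>d$, or
$\lambda\le\mu\le d$ and at least one of the inequalities $p\le q$,
$\frac{d-\mu}q<\frac{d-\lambda}p$ holds. Put
\begin{equation}\label{E:theta}
\theta=\min\Big\{1,\frac pq,\frac ba\Big\}.
\end{equation}
If $h\ge0$ and $\|h\|_{M^\lambda_p}\lesssim1$, then
$G=\delta^{a\theta-b}h^\theta$ satisfies $\|G\|_{M^\mu_q}\lesssim1$.
\end{lem}

\begin{proof}
Since $\theta q\le p$, estimate \eqref{E:avg} gives
$\int_{B(x,r)}h^{\theta q}\lesssim r^{Q-a\theta q}$ for every ball. As
$Q-bq=\mu$, this proves the lemma if $\theta=b/a$.

In general $a\theta-b\le0$, so \eqref{E:remote} gives
$\int_{B(x,r)}G^q\lesssim r^\mu$ for remote balls. If $\mu>d$, Lemma
\ref{L:dist}(i) extends this bound to near balls.

If $\lambda\le\mu\le d$ and $p\le q$, then $b/a\le p/q\le1$, so $\theta=b/a$.
The only case left is therefore $q<p$, $\theta=1$ and
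$\frac{d-\mu}q<\frac{d-\lambda}p$. Put $\frac1m=\frac1q-\frac1p$. Then
\[
b-a=\frac{Q-d}m+\frac{d-\mu}q-\frac{d-\lambda}p<\frac{Q-d}m.
\]
For a near ball $B$ of radius $r$, Lemma \ref{L:dist}(ii) now gives
\[
\|G\|_{L^q(B)}\le\|\delta^{a-b}\|_{L^m(B)}\|h\|_{L^p(B)}
\lesssim r^{a-b+\frac Qm+\frac\lambda p}=r^{\mu/q}.\qedhere
\]
\end{proof}

Finally we construct test sets. Unions of many small, well separated balls are
the usual obstruction on Morrey spaces; compare Olsen's example \cite{O}.

\begin{lem}\label{L:test}
Let $(S,D)$ be either $(\G,Q)$ or $(E,d)$. Assume that $D>0$,
$0\le\lambda\le D$ and $\lambda<Q$. For $z\in S$ and $0<\varepsilon<1$ there
are $n\gtrsim\varepsilon^{-\lambda}$ points $x_i\in S\cap B(z,1)$ such that
the balls $B(x_i,\varepsilon/2)$ are disjoint and their union $U$ satisfies
$\|\chi_U\|_{M^\lambda_p}\lesssim\varepsilon^a$.
\end{lem}

\begin{proof}
In both cases \eqref{E:reg} holds for $S$ with exponent $D$. Put
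$\rho=\varepsilon^{\lambda/D}\in[\varepsilon,1]$, and let $\{x_i\}$ be a
maximal $\rho$-separated subset of $S\cap B(z,1)$. If $\rho\le\frac12$, the
balls $B(x_i,2\rho)$ cover the points of $B(z,\frac12)$ at distance less than
$\rho$ from $S$. Hence $n\gtrsim\rho^{-D}=\varepsilon^{-\lambda}$. For
$\rho>\frac12$ this bound is trivial.

The balls $B(x_i,\rho/2)$ are disjoint and lie in the $\rho$-neighbourhood of
$S$. By \eqref{E:reg}, the number of points $x_i$ in a ball of radius $r$ is
\[
\lesssim1+\rho^{-D}\min\{r,1\}^D\le1+(r/\varepsilon)^\lambda.
\]
Thus $|U\cap B(x,r)|\lesssim\varepsilon^{Q-\lambda}r^\lambda$ for
$r\ge\varepsilon$. For $r<\varepsilon$ the same bound follows from
$|B(x,r)|=cr^Q$.
\end{proof}

\section{Characterisation of the Stein-Weiss-Adams inequality}\label{S:main}

We now state the main result.

\begin{thm}[Stein-Weiss-Adams inequality, full range]\label{T:main}
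Let $\G$ be a homogeneous group of homogeneous dimension $Q$, and let $\delta$
be the distance to a $d$-regular set $E\subset\G$, $0\le d<Q$. Let
$0<\gamma<Q$, $1<p<\infty$, $0<q<\infty$, $0\le\lambda,\mu<Q$ and
$\alpha,\beta\in\mathbb R$. The inequality
\begin{equation}\label{E:main}
\|\delta^{-\beta}I_\gamma u\|_{M^\mu_q(\G)}
\le C\|\delta^\alpha u\|_{M^\lambda_p(\G)}
\end{equation}
holds for all $u$ with $\delta^\alpha u\in M^\lambda_p(\G)$, with $C$
independent of $u$, if and only if the following four conditions are
satisfied:
\begin{enumerate}
\item[(C1)] $\displaystyle
\alpha+\beta=\gamma+\frac{Q-\mu}q-\frac{Q-\lambda}p\ge0$;
\item[(C2)] $\displaystyle\frac1q\ge\frac1p-\frac\gamma{Q-\lambda}$;
\item[(C3)] $\displaystyle\alpha<\frac{Q-d}{p'}+\frac{\max\{\lambda-d,0\}}p$
\ and\ \ $\displaystyle\beta<\frac{Q-\max\{\mu,d\}}q$;
\item[(C4)] either $\mu>d$, or $\lambda\le\mu\le d$ and at least one of the
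following holds:
\[
p\le q,\qquad\frac{d-\mu}q<\frac{d-\lambda}p.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{R:point}
Let $E=\{e\}$ and $\mu>0$. Then (C4) is automatic, and (C3) reads
$\alpha<\frac Q{p'}+\frac\lambda p$, $\beta<\frac{Q-\mu}q$. If also
$\mu=\lambda$, then (C2) follows from (C1). So \eqref{E:KRRS} holds if and
only if
\[
\frac1q=\frac1p-\frac{\gamma-\alpha-\beta}{Q-\lambda},\quad
\alpha+\beta\ge0,\quad\alpha<\frac Q{p'}+\frac\lambda p,\quad
\beta<\frac{Q-\lambda}q.
\]
Taking $\beta=-\alpha$ on $\R$ gives Theorem \ref{T:NST}.
\end{rem}

\begin{rem}
For $\lambda=\mu=0$, condition (C4) means $p\le q$. We then recover Theorem
\ref{T:SW} and, for regular sets, the Lebesgue space estimate with distance
weights of \cite[Theorem 4.1]{DILTV}. In general the range of $\alpha$ is
larger than in the Lebesgue case exactly when $\lambda>d$. Some admissible
exponents have $q<p$, and some have $\mu<\lambda$; the latter requires
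$\mu>d$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $Tf=\delta^{-\beta}I_\gamma(\delta^{-\alpha}f)$. Since the kernel is
positive, \eqref{E:main} is equivalent to
$\|Tf\|_{M^\mu_q}\lesssim\|f\|_{M^\lambda_p}$ for $f\ge0$. In the notation
\eqref{E:ab}, the equality in (C1) is
\begin{equation}\label{E:scale}
\gamma-\alpha-\beta=a-b.
\end{equation}
Steps 1--3 prove sufficiency, and Steps 4--6 prove necessity.

Assume (C1)--(C4), and let $f\ge0$, $\|f\|_{M^\lambda_p}=1$. Fix $s\in(1,p)$.
If $\lambda\le d$, then $\alpha p'<Q-d$, and we take $s$ so close to $p$ that
$\alpha s'<Q-d$. Put
\[
h=(M_0f^s)^{1/s},\qquad
A_t(x)=\Big(t^{-Q}\int_{B(x,t)}f^s\,dy\Big)^{1/s}.
\]
By \eqref{E:avg} and the definition of $M_0$,
\begin{equation}\label{E:At}
A_t(x)\lesssim t^{-a},\qquad
A_t(x)\lesssim h(y)\quad\text{for }y\in B(x,3t).
\end{equation}
Theorem \ref{T:max}, applied in $M^\lambda_{p/s}$, gives
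$\|h\|_{M^\lambda_p}\lesssim1$. Let $\theta$ be as in \eqref{E:theta} and let
$G=\delta^{a\theta-b}h^\theta$. By (C4) and Lemma \ref{L:mult},
\begin{equation}\label{E:G}
\|G\|_{M^\mu_q}\lesssim1.
\end{equation}
In Steps 1--3 the variable $t$ runs over the integer powers of $2$. For
$x\notin E$ we have
\[
Tf(x)\lesssim\sum_tP_t(x),\qquad
P_t(x)=\delta(x)^{-\beta}t^{\gamma-Q}\int_{B(x,t)}\delta^{-\alpha}f\,dy.
\]
Let $J_1(x)$ be the sum over $t<\delta(x)/2$, and $J_2(x)$ the sum over
$t\ge\delta(x)/2$.

\textbf{Step 1.} We show that $J_1\lesssim G$ by Hedberg's method \cite{Hed}.
By \eqref{E:remote} and \eqref{E:At},
\[
J_1(x)\lesssim\delta(x)^{-\alpha-\beta}
\sum_{t<\delta(x)}t^\gamma\min\{h(x),t^{-a}\}.
\]
Condition (C2) says that $p/q\ge1-\gamma/a$, and (C1) gives
$b/a\ge1-\gamma/a$. Hence $\epsilon:=\gamma-a(1-\theta)\ge0$.

If $\epsilon>0$, we bound the minimum by $h(x)^\theta t^{-a(1-\theta)}$, and
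the sum is $\lesssim\delta(x)^\epsilon h(x)^\theta$. If $\epsilon=0$, then
$\gamma<a$, and splitting the sum at $t=h(x)^{-1/a}$ bounds it by
$Ch(x)^{1-\gamma/a}=Ch(x)^\theta$. By \eqref{E:scale},
$\epsilon-\alpha-\beta=a\theta-b$. In both cases, therefore,
$J_1\lesssim G$, and $\|J_1\|_{M^\mu_q}\lesssim1$.

\textbf{Step 2.} We claim that for every near ball
\begin{equation}\label{E:near}
\int_{B(x,t)}\delta^{-\alpha}f\,dy\lesssim t^{Q-\alpha-a}.
\end{equation}
If $\lambda\le d$, then $\alpha p'<Q-d$, and \eqref{E:near} follows from
H\"older's inequality and Lemma \ref{L:dist}(ii). If $\lambda>d$, then (C3)
says that $\nu:=Q-\alpha-a>d$. By \eqref{E:remote} and \eqref{E:avg}, the
integral of $\delta^{-\alpha}f$ over $B(y,\delta(y)/2)$ is
$\lesssim\delta(y)^\nu$. So \eqref{E:near} follows from Lemma \ref{L:dist}(i).

By \eqref{E:near} and \eqref{E:scale},
$P_t(x)\lesssim\delta(x)^{-\beta}t^{\beta-b}$ for $t\ge\delta(x)/2$. Since
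$\beta<b$ by (C3), we get
\begin{equation}\label{E:tail}
\sum_{t\ge R}P_t(x)\lesssim\delta(x)^{-\beta}R^{\beta-b},
\qquad R\ge\delta(x)/2.
\end{equation}
In particular $J_2\lesssim\delta^{-b}$. If $\mu>d$, this function belongs to
$M^\mu_q$ by Lemma \ref{L:dist}(ii), and sufficiency is proved in this case.

\textbf{Step 3.} Let $\mu\le d$. Then $\lambda\le d$ by (C4), and
$\beta q<Q-d$ by (C3). Fix a ball $B=B(x_0,r)$. If it is remote, then
$J_2\lesssim\delta^{-b}\le r^{-b}$ on $B$, so $\int_BJ_2^q\lesssim r^\mu$.

Suppose that $B$ is near. Write $J_2=J_2'+J_2''$, where $J_2'$ contains the
terms with $t>r$. By \eqref{E:tail} with $R=\max\{r,\delta(x)/2\}$ we have
$J_2'\lesssim\delta^{-\beta}r^{\beta-b}$. Lemma \ref{L:dist}(ii) then gives
$\int_B(J_2')^q\lesssim r^{Q-bq}=r^\mu$.

It remains to treat $\delta(x)/2\le t\le r$. We use H\"older's inequality with
exponents $s'$ and $s$, Lemma \ref{L:dist}(ii), and then
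$t^aA_t(x)\lesssim1$, to obtain
\[
P_t(x)\lesssim\delta(x)^{-\beta}t^{\gamma-\alpha}A_t(x)
=\Big(\frac t{\delta(x)}\Big)^\beta t^{a-b}A_t(x)
\lesssim\Big(\frac t{\delta(x)}\Big)^\beta t^{a\theta-b}A_t(x)^\theta.
\]
Let $z\in E$ be nearest to $x$. The set $\Lambda_t\cap B(z,t)$ lies in
$B(x,3t)$ and has measure $\approx t^Q$. On it we have
$G\gtrsim t^{a\theta-b}A_t(x)^\theta$, by \eqref{E:At}. Consequently
\[
P_t(x)\lesssim\Big(\frac t{\delta(x)}\Big)^\beta H_t(x),\qquad
H_t(x)=\Big(t^{-Q}\int_{\Lambda_t\cap B(x,3t)}G^q\,dy\Big)^{1/q}.
\]
Choose $\beta_1$ with $\beta<\beta_1<(Q-d)/q$. Since
$\sum_{t\ge\delta(x)/2}(t/\delta(x))^{\beta-\beta_1}\lesssim1$,
\[
J_2''(x)^q\lesssim
\sup_{t\le r}\Big(\frac t{\delta(x)}\Big)^{\beta_1q}H_t(x)^q
\le\sum_{t\le r}\Big(\frac t{\delta(x)}\Big)^{\beta_1q}H_t(x)^q.
\]
We integrate over $B$ and change the order of integration. For
$y\in\Lambda_t$ the ball $B(y,3t)$ is near, so Lemma \ref{L:dist}(ii) applies
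to the inner integral below:
\begin{align*}
\int_B(J_2'')^q\,dx
&\lesssim\sum_{t\le r}\int_{\Lambda_t\cap B(x_0,4r)}G(y)^q\,
t^{-Q}\int_{B(y,3t)}\Big(\frac t{\delta(x)}\Big)^{\beta_1q}dx\,dy\\
&\lesssim\sum_{t\le r}\int_{\Lambda_t\cap B(x_0,4r)}G^q\,dy
\lesssim\int_{B(x_0,4r)}G^q\,dy\lesssim r^\mu.
\end{align*}
Here we used the bounded overlap of the layers $\Lambda_t$ and \eqref{E:G}.
This completes the proof of sufficiency.

\textbf{Step 4.} From now on assume that $T$ is bounded. We first prove (C1)
and (C2). If $B=B(x,r)$ is remote, then
$T\chi_B\gtrsim\delta(x)^{-\alpha-\beta}r^\gamma$ on $B$. Therefore
\[
\delta(x)^{-\alpha-\beta}r^{\gamma+b-a}\lesssim1,\qquad0<r\le\delta(x)/2.
\]
By \eqref{E:layer}, $\delta$ takes arbitrarily small and arbitrarily large
positive values. The choice $r=\delta(x)/2$ thus gives \eqref{E:scale}.
Letting $r\to0$ with $x$ fixed gives $\gamma+b-a\ge0$. This is (C1).

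Now fix a point $z$ with $\delta(z)\ge4$, and take $U$ from Lemma \ref{L:test}
with $S=\G$. Then $U\subset B(z,2)$, where $\delta\approx1$. Also
$|U|\gtrsim\varepsilon^{Q-\lambda}$, and $T\chi_U\gtrsim\varepsilon^\gamma$ on
$U$. Testing on $B(z,2)$ gives
$\varepsilon^{\gamma+(Q-\lambda)/q}\lesssim\varepsilon^a$. Letting
$\varepsilon\to0$, we obtain (C2).

\textbf{Step 5.} We prove (C3). For the rest of the proof fix $z\in E$. For
$k\ge1$ put $R_k=\eta^{-k}$ and $W_k=\Lambda_{R_k}\cap B(z,R_k)$. These sets
are disjoint, and $|W_k|\approx R_k^Q$. By \eqref{E:disj}, the function
$f=\sum_kk^{-1}R_k^{-a}\chi_{W_k}$ belongs to $M^\lambda_p$. On $B(z,1)$,
\[
Tf\gtrsim\delta^{-\beta}\sum_kk^{-1}R_k^{\gamma-\alpha-a}
=\delta^{-\beta}\sum_kk^{-1}R_k^{\beta-b}.
\]
The series must converge, so $\beta<b$. Also
$\delta^{-\beta}\in L^q(B(z,1))$. By \eqref{E:layer} this forces
$\sum_k\eta^{k(Q-d-\beta q)}<\infty$, that is, $\beta<(Q-d)/q$. We have proved
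the condition on $\beta$.

Next put
\[
t_k=\eta^k,\qquad L_k=\Lambda_{t_k}\cap B(z,3),\qquad
\lambda_*=\max\{\lambda,d\},\qquad a_*=\frac{Q-\lambda_*}p.
\]
For any ball $B$ of radius $r$ we have $|L_k\cap B|\lesssim r^Q$. If
$r\ge t_k$ and $B$ meets $L_k$, then $B$ lies in a ball of radius $3r$ centred
on $E$, so $|L_k\cap B|\lesssim\min\{r,1\}^dt_k^{Q-d}$. Using the first bound
for $r<t_k$ and the second for $r\ge t_k$, we find
\[
|L_k\cap B|\lesssim t_k^{Q-\lambda_*}\min\{r,1\}^{\lambda_*}
\le t_k^{Q-\lambda_*}r^\lambda.
\]
Hence, by \eqref{E:disj}, for every non-negative sequence
$c=(c_k)\in\ell^p$,
\begin{equation}\label{E:fc}
f_c:=\sum_{k\ge1}c_kt_k^{-a_*}\chi_{L_k}\in M^\lambda_p.
\end{equation}
For $c_k=1/k$ we have
$Tf_c\gtrsim\delta^{-\beta}\sum_kk^{-1}t_k^{Q-d-\alpha-a_*}$ on $B(z,1)$.
Convergence of this series forces $\alpha<Q-d-a_*$, which is the condition on
$\alpha$ in (C3).

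\textbf{Step 6.} We prove (C4). Suppose that $\mu\le d$. Let
$x\in L_k\cap B(z,1)$, and let $z'\in E$ be nearest to $x$. The set
$\Lambda_{t_k}\cap B(z',t_k)$ has measure $\approx t_k^Q$ and lies in
$L_k\cap B(x,2t_k)$. By \eqref{E:scale}, it follows that
$Tf_c(x)\gtrsim c_kt_k^{a-b-a_*}$ for every non-negative sequence $c$. Using
\eqref{E:layer}, we get
\begin{equation}\label{E:lower}
\int_{B(z,1)}(Tf_c)^q\,dx\gtrsim\sum_kc_k^q\,t_k^{\varkappa},\qquad
\varkappa=\mu-d+\frac qp(\lambda_*-\lambda).
\end{equation}

If $\lambda>d$, take all $c_k=1$. Then $f_c\le\delta^{-a}\in M^\lambda_p$,
while $\varkappa=\mu-d\le0$ and the series diverges. Thus $\lambda\le d$.

If $q<p$, take $c\in\ell^p\setminus\ell^q$. Then \eqref{E:fc} and
\eqref{E:lower} force $\varkappa>0$, that is,
$\frac{d-\mu}q<\frac{d-\lambda}p$.

It remains to show that $\lambda\le\mu$. We may assume $0<\lambda\le d$. Take
$U$ from Lemma \ref{L:test} with $S=E$, and put
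$V=U\cap\Lambda_{\varepsilon/2}\subset B(z,2)$. By \eqref{E:layer}, $V$ meets
each ball $B(x_i,\varepsilon/2)$ in a set of measure $\approx\varepsilon^Q$.
Hence $|V|\gtrsim\varepsilon^{Q-\lambda}$, and
$T\chi_V\gtrsim\varepsilon^{a-b}$ on $V$. Testing on $B(z,2)$ gives
$\varepsilon^{a-b+(Q-\lambda)/q}\lesssim\varepsilon^a$, that is,
$\varepsilon^{(\mu-\lambda)/q}\lesssim1$. So $\mu\ge\lambda$, and the proof is
complete.
\end{proof}

\section{The best constant}

In this section $\G=\R$, $Q=N$, $E=\{0\}$ and $|\cdot|$ is the Euclidean norm.
We write $\omega_N$ for the surface measure of $\Sph$, with $\omega_1=2$. For
$\gamma<\sigma<N$ we use the classical formula \cite[Section 5.10]{LL}
\begin{equation}\label{E:power}
I_\gamma(|\cdot|^{-\sigma})=\kappa_\gamma(\sigma)|\cdot|^{\gamma-\sigma},
\qquad
\kappa_\gamma(\sigma)=\pi^{\frac N2}\,
\frac{\Gamma(\frac\gamma2)\,\Gamma(\frac{N-\sigma}2)\,
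\Gamma(\frac{\sigma-\gamma}2)}
{\Gamma(\frac{N-\gamma}2)\,\Gamma(\frac\sigma2)\,
\Gamma(\frac{N-\sigma+\gamma}2)}.
\end{equation}

\begin{thm}[Stein-Weiss-Adams inequality with best constant]\label{T:best}
Let $0<\gamma<N$, $1\le p<\infty$, $0<q\le p$ and $0<\mu\le\lambda<N$. Suppose
that
\[
\alpha+\beta=\gamma+\frac{N-\mu}q-\frac{N-\lambda}p,\qquad
\alpha<N-\frac{N-\lambda}p,\qquad\beta<\frac{N-\mu}q,
\]
and put $\sigma=\alpha+\frac{N-\lambda}p$. Then
\begin{equation}\label{E:best}
\||x|^{-\beta}I_\gamma u\|_{M^\mu_q(\R)}\le
\kappa_\gamma(\sigma)\Big(\frac{\omega_N}\mu\Big)^{\frac1q}
\Big(\frac\lambda{\omega_N}\Big)^{\frac1p}
\||x|^\alpha u\|_{M^\lambda_p(\R)}.
\end{equation}
Equality holds for $u(x)=|x|^{-\sigma}$, so the constant is the best possible.
\end{thm}

\begin{rem}
For $p>1$, Theorem \ref{T:main} shows that the conditions on $\alpha$ and
$\beta$ are necessary. For $q=p$ and $\mu=\lambda$, which is the case
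$\alpha+\beta=\gamma$ of \eqref{E:KRRS}, the best constant is simply
$\kappa_\gamma(\sigma)$. Setting $\lambda=0$ in this expression gives the
Lebesgue space constant of \cite{Her,SS,Be}.
\end{rem}

\begin{rem}
The formula cannot be extended to all $q>p$. Take $\alpha=\beta=0$,
$\mu=\lambda$ and $\gamma p<N$, and let $\lambda\to0$. The expression in
\eqref{E:best} tends to zero, whereas $u=\chi_{B(0,1)}$ gives a uniform
positive lower bound for the best constant.
\end{rem}

Applying Minkowski's inequality to averages of dilations is a well-known
device; see \cite{NS} for Morrey spaces. Here we need, in addition, to write
the angular part of the kernel as an average of maps that send balls to balls,
using a positive measure that does not depend on the point. The next lemma
does this. For $\xi,\zeta\in\Sph$ put
$w(\xi,\zeta)=\frac14|\xi-\zeta|^2\in[0,1]$.

\begin{lem}\label{L:rot}
Let $k\in C^1[0,1]$ be non-negative and non-increasing. There is a finite
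positive Borel measure $\mathfrak m$ on $O(N)$ such that
\begin{equation}\label{E:rot}
\int_{\Sph}k(w(\xi,\zeta))g(\zeta)\,d\zeta
=\int_{O(N)}g(R\xi)\,d\mathfrak m(R)
\end{equation}
for all $\xi\in\Sph$ and all Borel functions $g\ge0$.
\end{lem}

\begin{proof}
For $N=1$, put the masses $k(0)$ and $k(1)$ at $1$ and $-1$. Let $N\ge2$. For
$v\in[0,1]$, let $R_v$ be the block diagonal matrix consisting of
$\lfloor N/2\rfloor$ plane rotations through the angle $2\arcsin\sqrt v$,
followed by the entry $1$ if $N$ is odd. Given a finite positive measure
$\tau$ on $[0,1]$, let $\mathfrak m$ be the image of $d\tau(v)\,dO$ under the
map $(v,O)\mapsto OR_vO^{-1}$. Here $dO$ is the normalised Haar measure of
$O(N)$.

Fix $\xi$. Each side of \eqref{E:rot} defines a measure on $\Sph$ that is
invariant under the stabiliser of $\xi$ in $O(N)$. This stabiliser acts
transitively on every level set of $w(\xi,\cdot)$. It is therefore enough to
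choose $\tau$, independently of $\xi$, so that the two measures have the same
image under $w(\xi,\cdot)$. For the left-hand side the image is
\begin{equation}\label{E:law}
c_N\,k(w)\,[w(1-w)]^{\frac{N-3}2}\,dw,\qquad0<w<1,
\end{equation}
with $c_N>0$. For the right-hand side, observe that
$w(\xi,OR_vO^{-1}\xi)=w(\zeta,R_v\zeta)$, where $\zeta=O^{-1}\xi$ is uniformly
distributed on the sphere.

If $N$ is even, then $w(\zeta,R_v\zeta)=v$ for every $\zeta$, and we take
$\tau$ to be the measure \eqref{E:law}.

If $N$ is odd, then $w(\zeta,R_v\zeta)=v(1-\zeta_N^2)$. The variable
$1-\zeta_N^2$ has density $c_N'y^{(N-3)/2}(1-y)^{-1/2}$ on $(0,1)$. Thus, for
fixed $v>0$, the variable $w(\zeta,R_v\zeta)$ has density
\[
c_N'\,v^{-\frac{N-2}2}w^{\frac{N-3}2}(v-w)^{-\frac12},\qquad0<w<v.
\]
We take $d\tau=(c_N/c_N')\,v^{(N-2)/2}\phi(v)\,dv$. It then suffices to find
an integrable $\phi\ge0$ that solves Abel's equation
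\begin{equation}\label{E:Abel}
\int_w^1\frac{\phi(v)}{\sqrt{v-w}}\,dv=K(w):=k(w)(1-w)^{\frac{N-3}2},
\qquad0<w<1.
\end{equation}
Since $N\ge3$ is odd, $K$ is $C^1$, non-negative and non-increasing. Hence
\[
\phi(v)=\frac1\pi\Big(\frac{K(1)}{\sqrt{1-v}}
-\int_v^1\frac{K'(y)}{\sqrt{y-v}}\,dy\Big)
\]
is non-negative and integrable. It solves \eqref{E:Abel} by Fubini's theorem,
because $\int_w^y[(v-w)(y-v)]^{-1/2}\,dv=\pi$ for $w<y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:best}]
We have $\sigma=\alpha+a$ and $\sigma-\gamma=b-\beta$, so $\gamma<\sigma<N$.
We may assume that $f=|x|^\alpha u$ is a non-negative Borel function. Write
\[
|x|^{-\beta}I_\gamma u=|x|^{a-b}\,T_0f,\qquad
T_0f=|x|^{\alpha-\gamma}I_\gamma(|\cdot|^{-\alpha}f).
\]

\textbf{Step 1.} We prove that
\begin{equation}\label{E:T0}
\|T_0f\|_{M^\lambda_p}\le\kappa_\gamma(\sigma)\|f\|_{M^\lambda_p}.
\end{equation}
With $x=|x|\xi$ and $y=t|x|\zeta$, polar coordinates give
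\[
T_0f(x)=\int_0^\infty t^{N-1-\alpha}S_tf(x)\,dt,\qquad
S_tf(x)=\int_{\Sph}|\xi-t\zeta|^{\gamma-N}f(t|x|\zeta)\,d\zeta.
\]
Now $|\xi-t\zeta|^2=(1-t)^2+4t\,w(\xi,\zeta)$. For each $t\ne1$, Lemma
\ref{L:rot} therefore applies to $k(w)=((1-t)^2+4tw)^{(\gamma-N)/2}$. It
yields a positive measure $\mathfrak m_t$ with
\[
S_tf(x)=\int_{O(N)}f(tRx)\,d\mathfrak m_t(R),\qquad
\mathfrak m_t(O(N))=\int_{\Sph}|e_1-t\zeta|^{\gamma-N}\,d\zeta,
\]
where $e_1$ is a fixed unit vector. The map $x\mapsto tRx$ sends $B(z,r)$ onto
$B(tRz,tr)$, so
$\|f(tR\,\cdot)\|_{M^\lambda_p}=t^{-a}\|f\|_{M^\lambda_p}$. We apply
Minkowski's inequality on each ball, first in $R$ for fixed $t$ and then in
$t$. This gives
\[
\|T_0f\|_{M^\lambda_p}\le\|f\|_{M^\lambda_p}
\int_0^\infty t^{N-1-\sigma}\int_{\Sph}|e_1-t\zeta|^{\gamma-N}\,d\zeta\,dt.
\]
The double integral is
$I_\gamma(|\cdot|^{-\sigma})(e_1)=\kappa_\gamma(\sigma)$, which proves
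\eqref{E:T0}.

\textbf{Step 2.} Let $g\ge0$ with $\|g\|_{M^\lambda_p}\le1$, and let $B$ be
any ball of radius $r$. Since $|x|^{\mu-N}$ is radially decreasing,
\begin{equation}\label{E:bath}
\int_B|x|^{\mu-N}\,dx\le\int_{B(0,r)}|x|^{\mu-N}\,dx
=\frac{\omega_N}\mu r^\mu.
\end{equation}
If $\mu<\lambda$, then
\begin{align*}
\int_B|x|^{\mu-\lambda}g^p\,dx
&=(\lambda-\mu)\int_0^\infty t^{\mu-\lambda-1}
\int_{B\cap B(0,t)}g^p\,dx\,dt\\
&\le(\lambda-\mu)\int_0^\infty t^{\mu-\lambda-1}\min\{t,r\}^\lambda\,dt
=\frac\lambda\mu r^\mu.
\end{align*}
The resulting bound also holds for $\mu=\lambda$. Since
\[
|x|^{(a-b)q}g^q=\big(|x|^{\mu-\lambda}g^p\big)^{\frac qp}
\big(|x|^{\mu-N}\big)^{1-\frac qp},
\]
H\"older's inequality gives
\[
\||x|^{a-b}g\|_{M^\mu_q}\le\Big(\frac\lambda\mu\Big)^{\frac1p}
\Big(\frac{\omega_N}\mu\Big)^{\frac1q-\frac1p}
=\Big(\frac{\omega_N}\mu\Big)^{\frac1q}
\Big(\frac\lambda{\omega_N}\Big)^{\frac1p}.
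\]
Together with \eqref{E:T0}, this proves \eqref{E:best}.

\textbf{Step 3.} For $u=|x|^{-\sigma}$ we have $|x|^\alpha u=|x|^{-a}$ and, by
\eqref{E:power}, $|x|^{-\beta}I_\gamma u=\kappa_\gamma(\sigma)|x|^{-b}$. By
\eqref{E:bath} and its analogue for $\lambda$,
\[
\||x|^{-a}\|_{M^\lambda_p}=(\omega_N/\lambda)^{1/p},\qquad
\||x|^{-b}\|_{M^\mu_q}=(\omega_N/\mu)^{1/q}.
\]
So equality holds in \eqref{E:best}.
\end{proof}

\section{Consequences}\label{S:cons}

\subsection{Stratified group setting}
Let $\G$ be a stratified group with horizontal gradient $\nabla_\G$ and
sub-Laplacian $\Delta_\G$. Put $D_1=\nabla_\G$ and $D_2=\Delta_\G$. For
$u\in C_c^\infty(\G)$, $j\in\{1,2\}$ and $Q>j$, we have the pointwise bound
\begin{equation}\label{E:rep}
|u|\lesssim I_j(|D_ju|);
\end{equation}
see \cite[Chapter 5]{BLU}. As in \cite[Section 5]{KRRS}, it converts estimates
for potentials into estimates for derivatives.

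\begin{cor}[Weighted Hardy-Sobolev and Rellich inequalities]\label{C:strat}
Let $j\in\{1,2\}$ and $Q>j$. Assume the hypotheses of Theorem \ref{T:main} and
conditions \textup{(C1)--(C4)}, with $\gamma=j$. Then
\[
\|\delta^{-\beta}u\|_{M^\mu_q(\G)}
\le C\|\delta^\alpha D_ju\|_{M^\lambda_p(\G)},\qquad u\in C_c^\infty(\G).
\]
In particular, if $p>1$ and $jp<Q-\max\{\lambda,d\}$, then
\[
\|\delta^{-j}u\|_{M^\lambda_p(\G)}\le C\|D_ju\|_{M^\lambda_p(\G)}.
\]
\end{cor}

\begin{proof}
Combine \eqref{E:rep} with Theorem \ref{T:main}. For the second inequality
take $q=p$, $\mu=\lambda$, $\alpha=0$ and $\beta=j$.
\end{proof}

\subsection{Euclidean setting}
Recall that
\[
(-\Delta)^{-\gamma/2}
=\frac{\Gamma(\frac{N-\gamma}2)}{2^\gamma\pi^{N/2}\Gamma(\frac\gamma2)}\,
I_\gamma.
\]
Theorem \ref{T:best} with $q=p$ and $\mu=\lambda$ therefore gives the Morrey
space form of Herbst's inequality.

\begin{cor}[Sharp fractional Hardy inequality]\label{C:Herbst}
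Let $1\le p<\infty$, $0<\lambda<N$, $\sigma=\alpha+\frac{N-\lambda}p$ and
$0<\gamma<\sigma<N$. If $|x|^\alpha g\in M^\lambda_p(\R)$ and
$u=(-\Delta)^{-\gamma/2}g$, then
\[
\||x|^{\alpha-\gamma}u\|_{M^\lambda_p(\R)}\le2^{-\gamma}\,
\frac{\Gamma(\frac{N-\sigma}2)\,\Gamma(\frac{\sigma-\gamma}2)}
{\Gamma(\frac\sigma2)\,\Gamma(\frac{N-\sigma+\gamma}2)}\,
\||x|^\alpha g\|_{M^\lambda_p(\R)},
\]
with equality for $g=|x|^{-\sigma}$.
\end{cor}

We end with the Rellich inequality. Setting $\lambda=0$ in its constant gives
the known constant for $L^p$; see \cite{DH}.

\begin{cor}[Sharp Rellich inequality]
Let $1\le p<\infty$ and $0<\lambda<N-2p$. For all $u\in C_c^\infty(\R)$,
\[
\Big\|\frac u{|x|^2}\Big\|_{M^\lambda_p(\R)}\le
\frac{p^2}{(N-\lambda-2p)(N(p-1)+\lambda)}\,\|\Delta u\|_{M^\lambda_p(\R)},
\]
and the constant is the best possible.
\end{cor}

\begin{proof}
Apply Corollary \ref{C:Herbst} with $\gamma=2$, $\alpha=0$ and $g=-\Delta u$.
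The constant there equals $[(a-2)(N-a)]^{-1}$, which is the stated one.

To prove sharpness, take $\psi\in C_c^\infty(\mathbb R)$ with $0\le\psi\le1$
and $\psi=1$ on $[-1,1]$. Put
$u_\varepsilon=|x|^{2-a}\psi(\varepsilon\log|x|)$. Then
\[
|\Delta u_\varepsilon|\le\big((a-2)(N-a)+C\varepsilon\big)|x|^{-a}.
\]
On the other hand, integrating over the unit ball gives
\[
\liminf_{\varepsilon\to0}\||x|^{-2}u_\varepsilon\|_{M^\lambda_p}
\ge(\omega_N/\lambda)^{1/p}=\||x|^{-a}\|_{M^\lambda_p}.\qedhere
\]
\end{proof}

\end{document}
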